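\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\L{\mathcal{L}}
\def\E{\mathcal{E}}
\def\M{\mathcal{M}}
\def\e{\varepsilon}
\def\f{\varphi}

\title{Trapped Sets of Maximal Dimension for Flows, Maps, and Mirrors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the largest Hausdorff dimension of the trapped set of a $C^m$ area-preserving flow or map of the plane, which solves a problem of Plakhov. We also construct a smooth convex mirror in $\R^n$ that traps a set of rays of full dimension, and show that three mirrors can trap any local family of rays with at most $n-1$ parameters.
\end{abstract}

\maketitle

\section{Introduction}

Consider a flow ($t\in\R$) or a cascade ($t\in\Z$) of transformations $g^t:\R^2\to\R^2$ that preserve Lebesgue measure. A point is \emph{trapped} if its forward orbit is bounded and its backward orbit is unbounded. By the Poincar\'e recurrence theorem, the set $T_g$ of trapped points has measure zero. It need not be empty: for the saddle $\dot x=-x$, $\dot y=y$ it is a punctured line. We say that $g$ is of \emph{class $C^m$} if it is jointly continuous in time and space and each $g^t$ is a $C^m$ map. Plakhov observed that $T_g$ can have Hausdorff dimension $2$ for a cascade that is merely measurable, and posed the following problem \cite{problems}.

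\begin{question}\label{q_plane}
What is the maximal Hausdorff dimension $d(m)$ of $T_g$ among flows, or cascades, of class $C^m$?
\end{question}

The problem has its origin in geometric optics. By a \emph{mirror} in $\R^n$, $n\ge2$, we mean a compact $C^\infty$ hypersurface with boundary, and by a \emph{ray} we mean an oriented line. The rays form a manifold $\L$ of dimension $2n-2$. Given finitely many disjoint mirrors, a ray is \emph{trapped} if light arriving along it from infinity is reflected only transversely and at interior points of the mirrors, and stays in a bounded region for all later time. Once again the trapped rays form a null set.

\begin{question}\label{q_mirrors}
How large can the set of trapped rays be, and which given families of rays can it be made to contain?
\end{question}

Connett asked whether a beam of light can be trapped at all \cite{connett}, and Peirone showed that it can \cite{peirone}. In fact one can trap any local \emph{normal} family, meaning the normals to a small piece of hypersurface. Tabachnikov asked in \cite{problems} for the greatest dimension of a trapped family, and whether a non-normal two-parameter family in $\R^3$ can be trapped. O'Malley recently answered both questions \cite{omalley}: a trapped submanifold of $\L$ can have dimension $2n-3$, and for $n=3$ the submanifold that he constructs contains a non-normal surface.

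In this paper we answer Question \ref{q_plane} completely. For Question \ref{q_mirrors} we show that the trapped set can exceed the dimension $2n-3$ by a full unit, and that the non-normal family can be prescribed arbitrarily. Throughout, $\dim$ denotes Hausdorff dimension.

\begin{theorem}\label{t_plane}
Let $1\le m\le\infty$.
\begin{enumerate}[(i)]
\item For flows of class $C^m$ the maximum of $\dim T_g$ is attained, and equals
\[
d(m)=1+\frac{2}{m+1}.
\]
\item For cascades, $d(m)=2$ for every $m$. Indeed, $\dim T_g=2$ for the real-analytic area-preserving diffeomorphism
\begin{equation}\label{eq_map}
g(x,y)=\left(y,\;10\,y\sin y-e^{-y}-x\right).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t_full}
Let $n\ge2$. Arbitrarily $C^\infty$-close to any oblate spheroid in $\R^n$ there is a strictly convex $C^\infty$ hypersurface of revolution with the following property. If any sufficiently small open cap around a certain pole is removed, then the resulting mirror traps a set of rays of Hausdorff dimension $2n-2$.
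\end{theorem}

\begin{theorem}\label{t_family}
Let $\mathcal F\subset\L$ be a $C^\infty$ submanifold of dimension at most $n-1$, and let $\ell\in\mathcal F$. Then there are three disjoint mirrors that trap every ray in a neighbourhood of $\ell$ in $\mathcal F$.
\end{theorem}

Thus smoothness limits the size of the trapped set for planar flows, but not for maps or mirrors. In $\R^3$, every two-parameter family of rays can be trapped locally, whether or not it is normal.

The proofs go as follows. A trapped orbit of a planar flow lies on a critical level of the Hamiltonian, so the upper bound in Theorem \ref{t_plane} is a statement of Sard type. The Hamiltonian of a $C^m$ flow is a priori only $C^m$, which would give the weaker bound $1+2/m$. In Section \ref{s_flows} we gain the missing derivative from a generating function. We then build a self-similar Hamiltonian whose critical set is a Cantor set, in the tradition of \cite{whitney} and \cite[3.4.4]{federer}. It is monotone in one variable, and this forces each of its critical levels to carry a trapped orbit.

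In Section \ref{s_map} we estimate the dimension of the set of points that survive in a horseshoe with many branches, and apply the estimate to \eqref{eq_map}. In Section \ref{s_spheroid} we create such horseshoes inside a mirror, by corrugating a spheroid near a point that a homoclinic trajectory visits only once. A long passage near the hyperbolic periodic orbit amplifies the corrugation. Its amplitude may therefore be as small as we like, and infinitely many corrugations fit on one smooth mirror. Theorem \ref{t_family} is proved in Section \ref{s_family}, where it is reduced to a single first-order partial differential equation.

Several of the ingredients have a long history. Hyperbolic sets of dimension close to $2$ were constructed for the standard map by Duarte \cite{duarte}, and near conservative homoclinic tangencies by Gorodetski \cite{gorodetski}. De Simoi found escaping sets of full dimension in a model of Fermi acceleration \cite{desimoi}. Splitting the separatrices of an ellipse by a local change of the boundary goes back to Donnay \cite{donnay}, and our rescaling of the return map is of the kind used by Gonchenko, Turaev, and Shilnikov \cite{gts}. The last of the three mirrors in Theorem \ref{t_family} is the hyperboloidal concentrator of Winston and Welford \cite{winston}. For the related problem of sending one family of rays onto another by reflections, see \cite{croke,periscope}.

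Two aspects of Question \ref{q_mirrors} are not settled here.
\begin{itemize}
\item \textbf{Analytic Mirrors:} The proof of Theorem \ref{t_full} uses bump functions. The results of \cite{gorodetski} suggest that a real-analytic example exists, but we do not prove this.
\item \textbf{Families with More Parameters:} We do not know whether every local family with $k$ parameters can be trapped when $n\le k\le 2n-3$. The remark at the end of Section \ref{s_family} shows that this cannot be done by steering the family into a fixed trapped hypersurface.
\end{itemize}

\section{Analysis of Planar Flows}\label{s_flows}

This section contains the proof of part (i) of Theorem \ref{t_plane}. The facts (D1)--(D4) about Hausdorff dimension are collected in the appendix.

\subsection{The Upper Bound}

The bound is trivial for $m=1$, and for $m=\infty$ it follows from the finite cases. So let $g$ be a flow of class $C^m$ with $2\le m<\infty$. A continuous action of a Lie group by $C^m$ diffeomorphisms is jointly $C^m$ \cite[Chapter V]{mz}. In particular, it makes no difference in Question \ref{q_plane} whether smoothness in time is assumed. The generator of $g$ is a divergence-free $C^{m-1}$ vector field, so there is $H\in C^m(\R^2)$ such that $g$ is the flow of
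\begin{equation}\label{eq_hamilton}
\dot x=H_y,\qquad \dot y=-H_x.
\end{equation}
Denote by $Z$ the set of equilibria.

\begin{lemma}\label{l_sard}
We have $\dim H(Z)\le 2/(m+1)$.
\end{lemma}

\begin{proof}
Fix $z_0\in Z$, and write $g^t(x,y)=(\bar x,\bar y)$. Choose $t>0$ so small that $\partial\bar y/\partial y\ne0$ at $z_0$. Then $(x,\bar y)$ are $C^m$ coordinates on a neighbourhood $U$ of $z_0$. The Lie derivative of $y\,dx$ along \eqref{eq_hamilton} is $d(yH_y-H)$. Hence the $C^1$ function
\[
A=\int_0^t(yH_y-H)\circ g^s\,ds
\]
satisfies $dA=\bar y\,d\bar x-y\,dx$. For $S=\bar y(\bar x-x)-A$ we obtain
\[
dS=(y-\bar y)\,dx+(\bar x-x)\,d\bar y.
\]
Both coefficients are $C^m$ functions of $(x,\bar y)$, so $S$ is $C^{m+1}$ in these coordinates. At a point of $Z\cap U$ we have $dS=0$ and $S=-A=tH$. Therefore $tH(Z\cap U)$ consists of critical values of $S$, and it has dimension at most $2/(m+1)$ by (D4). Countably many such neighbourhoods cover $Z$.
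\end{proof}

Let $z$ be trapped. Its $\omega$-limit set is compact and nonempty, and lies in the level set $\{H=H(z)\}$. Suppose it contains no equilibrium. By the Poincar\'e--Bendixson theorem it is then a periodic orbit $\gamma$. As $dH\ne0$ along $\gamma$, the level set coincides with $\gamma$ in a neighbourhood of $\gamma$. This gives $z\in\gamma$, which is impossible for a trapped point. Hence $H(z)\in H(Z)$.

Since $z$ is not itself an equilibrium, $H$ is one of two $C^1$ coordinates near $z$. In these coordinates $T_g$ is contained in $\R\times H(Z)$. Lemma \ref{l_sard} and (D2) now give $\dim T_g\le 1+2/(m+1)$.

\subsection{Flows Attaining the Bound}

For $m=\infty$ the linear saddle attains the bound. Let $m$ be finite, and put $r=m+1\ge2$. Fix an integer $N\ge2$, and for $1\le i,j\le N$ define
\[
l=\frac1{3N},\qquad \kappa=\frac{l^r}{2},\qquad I_i=[(3i-2)l,(3i-1)l],\qquad c_{ij}=\frac{(j-1)N+i}{N^2+1}.
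\]
Since $\kappa\le1/(18N^2)$, the intervals $[c_{ij},c_{ij}+\kappa]$ are pairwise disjoint and lie in $(0,1)$. For fixed $i$ they are ordered by $j$. We can therefore choose $h_i\in C^\infty(\R)$ with $h_i'>0$ that maps each $I_j$ affinely onto $[c_{ij},c_{ij}+\kappa]$, and equals the identity outside a compact subset of $(0,1)$. Choose smooth functions $0\le\chi_i\le1$ with disjoint compact supports in $(0,1)$ such that $\chi_i=1$ on $I_i$, and put
\[
\phi(x,y)=\sum_{i=1}^N\chi_i(x)\left(h_i(y)-y\right).
\]
Then $\phi$ is supported in the interior of $Q=[0,1]^2$, and $1+\phi_y>0$ everywhere.

Let $\sigma_{ij}$ be the homothety of ratio $l$ that takes $Q$ onto $I_i\times I_j$. For a word $w$ in the letters $(i,j)$, let $\sigma_w$ be the corresponding composition. Define
\[
H=y+\sum_{k=0}^\infty\kappa^k\sum_{|w|=k}\phi\circ\sigma_w^{-1},\qquad K=\bigcap_{k=0}^\infty\bigcup_{|w|=k}\sigma_w(Q).
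\]

\begin{lemma}\label{l_selfsimilar}
The function $H$ is $C^r$. The trapped set of the flow \eqref{eq_hamilton} contains $(-\infty,0)\times H(K)$, and
\[
\dim H(K)=\frac{2\log N}{\log\left(2(3N)^r\right)}.
\]
\end{lemma}

\begin{proof}
For fixed $k$ the terms of the inner sum have disjoint supports. The $k$th term of the series therefore has $C^r$ norm at most $\kappa^kl^{-rk}\|\phi\|_{C^r}=2^{-k}\|\phi\|_{C^r}$, and so $H\in C^r$. By construction, $H=y+\phi$ outside the squares $I_i\times I_j$, and
\begin{equation}\label{eq_selfsimilar}
H\circ\sigma_{ij}=c_{ij}+\kappa H\quad\text{on } Q.
\end{equation}
Iterating \eqref{eq_selfsimilar} shows that $H_y>0$ outside $K$. It also gives the bound $|\nabla H|\le(\kappa/l)^k\sup|\nabla H|$ on $K$ for every $k$, so $K$ consists of equilibria. Since $K$ contains no segment, $H$ is strictly increasing on each vertical line, and in particular $H(Q)=[0,1]$. By \eqref{eq_selfsimilar}, the set $H(K)$ is the disjoint union of $N^2$ copies of itself scaled by $\kappa$. Its dimension is then given by (D3).

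Let $(x_*,y_*)\in K$ and $c=H(x_*,y_*)$, and consider the orbit of a point $(x,c)$ with $x<0$. Outside $Q$ we have $H=y$, so this orbit lies on the level $c$ and its backward half is a horizontal half-line. The only point of that level on the line $x=x_*$ is the equilibrium $(x_*,y_*)$, so the orbit never reaches this line. It also stays in the strip $0\le y\le1$ and satisfies $\dot x\ge0$. Hence its forward half is bounded.
\end{proof}

Denote this Hamiltonian by $H_N$. Define a new one to be $N+H_N(x,y-N)$ on the strip $N\le y\le N+1$ for each $N\ge2$, and to be $y$ for $y\le2$. Its vector field is $C^m$. Each strip is invariant and the field is bounded on it, so the flow is complete and of class $C^m$. By Lemma \ref{l_selfsimilar} and (D2), the trapped set has dimension at least $1+2\log N/\log(2(3N)^r)$ for every $N$. This tends to $1+2/r$ as $N\to\infty$, which proves part (i) of Theorem \ref{t_plane}.

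\section{Construction of Trapped Cantor Sets for a Specific Map}\label{s_map}

We begin with a form of the usual horseshoe estimate that serves for both maps and mirrors. Let $I,J$ be compact intervals, and let $I_1,\dots,I_N\subset I$ be disjoint compact intervals, where $N\ge2$. Let $F=(F_1,F_2):J\times I\to\R^2$ be a $C^1$ map. Assume that there is $\Lambda>1$ such that on each rectangle $J\times I_i$:
\begin{enumerate}[(a)]
\item $F_1$ takes values in the interior of $J$;
\item $F_2<\min I$ on one horizontal side, and $F_2>\max I$ on the other;
\item $|\partial_xF_1|+|\partial_yF_1|+|\partial_xF_2|<|\partial_yF_2|$ and $|\partial_xF_2|+|\partial_yF_2|<\Lambda$.
\end{enumerate}
These conditions persist under $C^1$-small perturbations of $F$.

\begin{lemma}\label{l_cantor}
For every $x\in J$, the set
\[
K_x=\left\{y\in I: F^k(x,y)\in J\times(I_1\cup\dots\cup I_N)\text{ for all }k\ge0\right\}
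\]
has dimension at least $\log N/\log\Lambda$.
\end{lemma}

\begin{proof}
Call a curve \emph{admissible} if it has the form $\{(\gamma(y),y):y\in I\}$, where $\gamma:I\to J$ is $C^1$ and $|\gamma'|\le1$. Along such a curve and over $I_i$, condition (c) gives $|dF_1/dy|<|dF_2/dy|<\Lambda$. By (a) and (b), the part of the curve over $I_i$ therefore contains an arc that $F$ maps onto an admissible curve.

Start from the admissible curve $\{x\}\times I$. By induction we obtain nested compact intervals $I_w\subset I$, indexed by the words $w=(i_0,\dots,i_{k-1})$, with the following properties. For $y\in I_w$ and $j<k$ we have $F^j(x,y)\in J\times I_{i_j}$. The map $y\mapsto F^k(x,y)$ takes $I_w$ onto an admissible curve, and its second component is $\Lambda^k$-Lipschitz. Thus $K=\bigcap_k\bigcup_{|w|=k}I_w$ is contained in $K_x$, and every infinite word is the itinerary of a point of $K$.

Let $\sigma>0$ be the least distance between two of the intervals $I_i$. If the itineraries of $y,y'\in K$ first differ at the index $k$, then both points lie in one interval $I_w$ with $|w|=k$, and so $|y-y'|\ge\sigma\Lambda^{-k}$. Reading itineraries as expansions in base $N$, we obtain a map from $K$ onto $[0,1]$ that is H\"older with exponent $\log N/\log\Lambda$. The lemma follows from (D1).
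\end{proof}

Now write the map \eqref{eq_map} as $g(x,y)=(y,f(y)-x)$, where $f(y)=10y\sin y-e^{-y}$. For $N\ge2$ put
\[
L=2\pi N,\qquad I=[L,2L],\qquad J=[-2L,2L].
\]
Let $I_1,\dots,I_N$ be the intervals of radius $\pi/6$ centred at the odd multiples of $\pi$ in $I$. Condition (a) is clear. At the left endpoint of $I_i$ we have $f(y)-x\ge3L-1>2L$, and at the right endpoint we have $f(y)-x\le-3L$, which gives (b). On $I_i$ we have $8L-6\le|f'|\le20L+6$, so (c) holds with $\Lambda=21L$. By Lemma \ref{l_cantor}, for each $x\in J$ the points of $\{x\}\times I$ with bounded forward orbit form a set of dimension at least $\log N/\log(42\pi N)$.

It remains to examine the past. We have $g^{-1}(x,y)=(f(x)-y,x)$, and $f(x)\le3x$ for $x\le-10$. It follows that $g^{-1}$ maps the region $\{x\le-10,\ y\ge x\}$ into itself and at least doubles $|x|$ there. This region contains $[-2L,-L]\times I$, so every point of that rectangle has an unbounded backward orbit. By (D2),
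\[
\dim T_g\ge1+\frac{\log N}{\log(42\pi N)}.
\]
Letting $N\to\infty$ finishes the proof of Theorem \ref{t_plane}.

\section{Localised Perturbations of a Spheroidal Mirror}\label{s_spheroid}

Write points of $\R^n$ as $(z,Y)\in\R\times\R^{n-1}$, and consider the oblate spheroid
\[
\E=\left\{\frac{z^2}{b^2}+\frac{|Y|^2}{a^2}=1\right\},\qquad a>b>0,\qquad c=\sqrt{a^2-b^2}.
\]
The aperture will be any open cap around the pole $(-b,0)$ that lies in $\{|Y|<c/2\}$. Until Section \ref{s_assemble} we take $n=2$, so that $\E$ is an ellipse with foci $O_\pm=(0,\pm c)$.

\subsection{The Unperturbed Billiard}

Denote by $B$ the billiard map on the oriented chords of $\E$. It is analytic and area-preserving. It exchanges the chords through $O_+$ with the chords through $O_-$, and these chords tend to the major axis under both forward and backward iteration \cite{tabachnikov}.

Let $P$ be the major axis, oriented from $O_+$ to $O_-$. Take a chord through $O_-$ that is close to $P$. To first order, each reflection multiplies its angle with the axis by $(a-c)/(a+c)$. Hence $P$ is a saddle of $B^2$ with multipliers $\lambda^{\pm1}$, where $\lambda=(a+c)^2/(a-c)^2$. Its local stable and unstable manifolds consist of chords through $O_-$ and $O_+$ respectively. By Moser's theorem on analytic area-preserving saddles \cite{moser}, there are analytic coordinates $|\xi|,|\eta|<2\delta$ centred at $P$ in which
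\begin{equation}\label{eq_moser}
B^2(\xi,\eta)=\left(\mu(\xi\eta)\,\xi,\ \frac{\eta}{\mu(\xi\eta)}\right),\qquad\mu(0)=\lambda,
\end{equation}
where $\mu$ is analytic. We take $\delta$ so small that $\mu>1$ on this chart, and that the chords in the chart and their images under $B$ have their endpoints in $\{|Y|>(a+c)/2\}$.

Two trajectories will be needed. Let $q_0=(b^2/a,c)\in\E$. Let $\ell_0$ be the chord from $q_0$ through $O_-$, and let $\ell_*$ be the chord from the pole $(-b,0)$ through $O_-$. A chord that starts in $\{Y>-c\}$ and passes through $O_-$ ends in $\{Y<-c\}$, and the symmetric statement holds for $O_+$. So all later reflection points of $\ell_0$ and of $\ell_*$ satisfy $|Y|>c$. The chord preceding $\ell_0$ runs from $(-b^2/a,c)$ to $q_0$, and by symmetry all reflection points before that chord also satisfy $|Y|>c$.

In each case the reflection points converge to the vertices $(0,\pm a)$. We can therefore fix a closed disc $W\subset\{c/2<Y<(a+c)/2\}$ centred at $q_0$ such that $W$ and its image under $Y\mapsto-Y$ contain none of these points other than $q_0$, which is visited once. Finally, choose positive integers $k_1,k_2,k_*$ such that
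\[
B^{-k_1}\ell_0=(\xi_0,0),\qquad B^{k_2}\ell_0=(0,\eta_0),\qquad B^{k_*}\ell_*=(0,\eta_*),
\]
with $|\xi_0|,|\eta_0|,|\eta_*|<\delta$, and put $k=k_1+k_2$.

\subsection{Computation of the Return Map}

Let $e(\theta)=(\cos\theta,\sin\theta)$. To the line through a point $q$ with direction $e(\theta)$ we assign the coordinates $(\theta,u)$, where $u=\det(q-O_-,e(\theta))$. Thus $u=0$ means that the line passes through $O_-$. For $\xi$ in a small open interval $U\subset(-\delta,\delta)$ around $\xi_0$, the line $B^{k_1}(\xi,0)$ has coordinates $(\theta,u)=(\vartheta(\xi),0)$, where $\vartheta$ is a diffeomorphism onto its image. Moreover $B^k(\xi,0)=(0,\sigma(\xi))$ in the chart, with $|\sigma|<\delta$. We take $U$ so small that these trajectories avoid $\{|Y|\le c/2\}$ at their reflections, and are reflected exactly once in $W$ or its symmetric image, at an interior point of $W$.

For $q\in W$ let $\f(q)$ be the direction angle of $O_--q$. Given a small function $\psi\in C_c^\infty(\vartheta(U))$, let $\E_\psi$ be the curve obtained by replacing $\E\cap W$ with
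\[
|q-O_+|+|q-O_-|=2a+\psi(\f(q)),
\]
and making the symmetric change in $\{Y<0\}$. Denote its billiard map by $B_\psi$.

\begin{lemma}\label{l_kick}
Fix $\psi\in C_c^\infty(\vartheta(U))$. Suppose $\E$ reflects a line through $O_+$ to the line $(\theta,0)$, where $\theta\in\vartheta(U)$. Then $\E_{\e\psi}$ reflects it to the line
\[
\left(\theta+O(\e),\ \e\psi'(\theta)+O(\e^2)\right).
\]
\end{lemma}

\begin{proof}
Parametrise $\E_{\e\psi}\cap W$ by $q(\f)=O_--\rho(\f)e(\f)$. The reflection takes place at $\f=\theta+O(\e)$, and the outgoing direction is $e(\f+\gamma)$ with $\gamma=O(\e)$. The incoming and outgoing velocities have the same tangential component, so
\[
-\rho'\cos\gamma-\rho\sin\gamma=e(\f+\gamma)\cdot q'=\frac{d}{d\f}|q-O_+|=\e\psi'-\rho'.
\]
Therefore $u=-\rho\sin\gamma=\e\psi'(\f)+O(\gamma^2)$.
\end{proof}

We now let the trajectory wait near $P$ for long enough to compensate for the small size of $\e$. For a positive integer $p$ put $\e=\lambda^{-p}$, and introduce the rescaled coordinates $x=\eta$, $y=\xi/\e$. Let $J=[-\delta,\delta]$, and let $I\subset U$ be a compact interval of positive length.

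\begin{lemma}\label{l_return}
There are smooth functions $\beta,\chi$ on $U$, independent of $\psi$ and with $\chi$ nowhere zero, such that the following holds for each fixed $\psi$. As $p\to\infty$, the map $B_{\e\psi}^{2p+k}$, written in the coordinates $(x,y)$, converges in $C^1(J\times I)$ to
\begin{equation}\label{eq_limit}
F(x,y)=\left(\sigma(y),\ \beta(y)\,x+\chi(y)\,\psi'(\vartheta(y))\right).
\end{equation}
\end{lemma}

\begin{proof}
Under the map \eqref{eq_moser}, $|\xi|$ increases and $|\eta|$ decreases, and its $p$th iterate is
\[
(\e y,x)\longmapsto\left(\tau y,\ \frac{\e x}{\tau}\right),\qquad \tau=\left(\frac{\mu(\e xy)}{\lambda}\right)^p.
\]
Since $p\e\to0$, we have $\tau\to1$ in $C^1(J\times I)$. So for large $p$ these iterates remain in the chart, where the perturbation has no effect.

The next $k$ reflections define a map $(G_1,G_2)$ that is smooth in $(\xi,\eta,\e)$ near $I\times\{0\}\times\{0\}$. At $\eta=\e=0$ we have $G_1=0$ and $G_2=\sigma(\xi)$. Hence $G_1=\eta A_1+\e A_2$ with $A_1,A_2$ smooth. Put $\beta(\xi)=A_1(\xi,0,0)$.

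Only the $k_1$th of these reflections depends on $\e$, and it is described by Lemma \ref{l_kick}. It is followed by the local diffeomorphism $B^{k_2}$, which takes $\{u=0\}$ into $\{\xi=0\}$. At the point $(\vartheta(\xi),0)$, the first component of $B^{k_2}$ therefore has zero derivative in $\theta$, and a nonzero derivative $\chi(\xi)$ in $u$. It follows that $A_2(\xi,0,0)=\chi(\xi)\psi'(\vartheta(\xi))$.

In the rescaled coordinates the full map is $(G_2,\ xA_1/\tau+A_2)$, where $G_2,A_1,A_2$ are evaluated at $(\tau y,\e x/\tau,\e)$. This converges to \eqref{eq_limit} in $C^1$.
\end{proof}

Fix a constant $C>2\delta(1+\max_I|\beta|)$. For a large number $\omega$, choose $\psi$ such that
\begin{equation}\label{eq_corrugation}
\chi(y)\,\psi'(\vartheta(y))=C\sin\omega y\quad\text{for }y\in I.
\end{equation}
The support of $\psi$ can be placed in any given neighbourhood of $\vartheta(I)$. Let $I_1,\dots,I_N$ be those intervals $\{|\omega y-\pi i|\le\pi/6\}$, $i\in\Z$, that lie in $I$, so that $N\ge\omega|I|/\pi-2$. The map \eqref{eq_limit} satisfies condition (a) of Section \ref{s_map} because $|\sigma|<\delta$. It satisfies (b) by the choice of $C$, since $I\subset(-\delta,\delta)$. We have $\partial_yF_2=C\omega\cos\omega y+O(1)$, while the other first derivatives are bounded independently of $\omega$. So for large $\omega$ condition (c) holds with $\Lambda=2C\omega$, and
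\begin{equation}\label{eq_ratio}
\frac{\log N}{\log\Lambda}\longrightarrow1\quad\text{as }\omega\to\infty.
\end{equation}

\subsection{Assembling the Mirror}\label{s_assemble}

Choose disjoint open intervals $U_j$, $j\ge1$, inside a compact subset of $U$, and compact intervals $I^j\subset U_j$ of positive length. For each $j$ choose $\psi_j\in C_c^\infty(\vartheta(U_j))$ satisfying \eqref{eq_corrugation} on $I^j$, with $\omega$ so large that the ratio in \eqref{eq_ratio} exceeds $1-1/j$. Given a small $\e_0>0$, we then choose $p_j\ge j$ so large that, with $\e_j=\lambda^{-p_j}$:
\begin{itemize}
\item $\|\e_j\psi_j\|_{C^{j+2}}\le2^{-j}\e_0$;
\item the rescaled map $B_{\e_j\psi_j}^{2p_j+k}$ satisfies (a)--(c) on $J\times I^j$;
\item the $2p_j+k$ reflections of a chord in $J\times I^j$ all take place in $\{|Y|>c/2\}$, and the only one in $W$ or its symmetric image is at a point $q\in W$ with $\f(q)\in\vartheta(U_j)$.
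\end{itemize}
This is possible by Lemma \ref{l_return} and its proof. The sum $\psi=\sum_j\e_j\psi_j$ is $C^\infty$, and it can be made arbitrarily small in $C^\infty$ by increasing the $p_j$. In particular $\E_\psi$ is strictly convex. By the third property, the $j$th return map is the same for $\E_\psi$ as for $\E_{\e_j\psi_j}$. We denote it by $F^j$.

Now let $n\ge2$ be arbitrary, and rotate $\E_\psi$ about the $z$-axis. A chord that starts near the equator is described by four pieces of data:
\begin{itemize}
\item the position of its initial point along the meridian;
\item the component of its unit velocity along the meridian;
\item the point $\alpha=Y/|Y|\in S^{n-2}$;
\item the vector $\zeta\in T_\alpha S^{n-2}$, equal to $|Y|$ times the component of the velocity along the parallel.
\end{itemize}
The first two determine a chord of the planar billiard, so we can use $(\xi,\eta,\alpha,\zeta)$ as coordinates. The angular momentum $|\zeta|=|Y\wedge\dot Y|$ is conserved, and trajectories with $\zeta=0$ are those of the planar billiard in a meridian plane. For $n=2$ we always have $\zeta=0$.

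The group $O(n-1)$ preserves the hypersurface, and acts transitively on the pairs $(\alpha,\zeta)$ with a given value of $|\zeta|$. Hence, for small $|\zeta|$, the effect of $2p_j+k$ reflections on $(x,y)=(\eta,\xi/\e_j)\in J\times I^j$ is a map $F^j_{|\zeta|}$ that depends only on $|\zeta|$. It tends to $F^j$ in $C^1$ as $\zeta\to0$. So there is $r_j>0$ such that, for $|\zeta|<r_j$, the map $F^j_{|\zeta|}$ satisfies (a)--(c) and the reflections involved lie in $\{|Y|>c/2\}$. By Lemma \ref{l_cantor}, for every $x\in J$, every $\alpha$, and every $|\zeta|<r_j$, there is a set of values $y\in I^j$ of dimension at least $1-1/j$ for which all future reflections lie in $\{|Y|>c/2\}$.

Finally, remove the aperture. By convexity, every ray close to the line of $\ell_*$ arrives from infinity through the aperture without touching the mirror. Its first $k_*$ reflections define a diffeomorphism from a neighbourhood of this line in $\L$ onto a neighbourhood $V$ of a point $(0,\eta_*,\alpha_*,0)$. Since $\e_j\to0$, for all large $j$ the set $V$ contains the chords with $y\in I^j$ and with $(x,\alpha,\zeta)$ close to $(\eta_*,\alpha_*,0)$. The variables $(x,\alpha,\zeta)$ then range over an open set of dimension $2n-3$. By (D2), the trapped rays form a set of dimension at least $2n-2-1/j$ for all large $j$. This proves Theorem \ref{t_full}.

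\section{Construction of a Trap for a Prescribed Family}\label{s_family}

\subsection{A Trapped Hypersurface of Rays}

The existence of a trapped hypersurface in $\L$ is due to O'Malley \cite{omalley}. We need one with an explicit equation, and for this we use the concentrator of \cite{winston}. Let
\[
Q(z,Y)=|Y|^2-z^2-1,\qquad \M=\{Q=0,\ |z|\le1\}.
\]
Let $\Sigma$ be the set of rays that cross the disc $\{z=1,\ Q<0\}$ and are directed towards a point $(0,Y_0)$ with $|Y_0|^2=2$. This is a smooth hypersurface of $\L$.

\begin{lemma}\label{l_trumpet}
The mirror $\M$ traps every ray of $\Sigma$. After crossing the disc, the light stays in $\{0<z\le1,\ Q\le0\}$.
\end{lemma}

\begin{proof}
Suppose the light is at a point with $Q<0$ and $0<z\le1$, and is directed towards $(0,Y_0)$ with $|Y_0|^2=2$. On the segment joining these two points, $Q$ is a polynomial of degree at most two that goes from a negative value to $1$. So the light meets $\M$ transversely, at a point $(z,Y)$ with $0<z<1$.

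At this point the direction of motion is $d=(-z,Y_0-Y)$, and the normal is $\nu=(-z,Y)$. The reflected direction is $d-s\nu$, where
\[
s=\frac{2\,d\cdot\nu}{|\nu|^2}=\frac{2(Y_0\cdot Y-1)}{2|Y|^2-1}\le\frac{2}{\sqrt2\,|Y|+1}<1.
\]
Its first component $-(1-s)z$ is negative, and the light is now directed towards $(0,Y_0')$, where $Y_0'=(Y_0-2sY)/(1-s)$. The formula for $s$ gives
\[
|Y_0-2sY|^2=2-4s-2s^2\left(2|Y|^2-1\right)+4s^2|Y|^2=2(1-s)^2.
\]
Hence $|Y_0'|^2=2$, and the argument can be repeated indefinitely.

It remains to see that this takes infinite time. The derivative of $Q$ along the unit-speed trajectory has the same absolute value $w>0$ at both ends of a chord, and reflection preserves this value. The second derivative is at most $2$ in absolute value, so every chord has length at least $w$.
\end{proof}

\subsection{Steering the Family into the Trap}

By enlarging $\mathcal F$ near $\ell$, we may assume that its dimension is $n-1$. The task of the first mirror is to make the family fill an open subset of $\R^n$.

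\begin{lemma}\label{l_congruence}
There is a mirror that turns $\ell$ through a right angle, and a point $q_1$ on the reflected half-line, such that the reflections of the rays of $\mathcal F$ close to $\ell$ smoothly foliate a neighbourhood of $q_1$.
\end{lemma}

\begin{proof}
First use a flat mirror that turns $\ell$ through a right angle. Tangent vectors to $\L$ at the reflected ray are Jacobi fields $t\mapsto\alpha+t\beta$, where $\alpha,\beta\in\R^{n-1}$ are orthogonal to the ray and $t$ is the distance from the mirror. The reflected family has an $(n-1)$-dimensional tangent space $V$ in the symplectic space of pairs $(\alpha,\beta)$.

Now bend the mirror, keeping its tangent plane at the point of reflection. This replaces $(\alpha,\beta)$ with $(\alpha,\beta+S\alpha)$. Here $S$ is the second fundamental form, projected along the ray and multiplied by twice the cosine of the angle of incidence. Every symmetric matrix $S$ arises in this way.

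The subspace $V$ has a Lagrangian complement. Indeed, as $V$ has half the total dimension, there is a symplectic basis consisting of pairs $(e_i,f_i)$ and $(e_i',f_i')$ for $i\le r$, and $(e_j'',f_j'')$ for $j\le n-1-2r$, such that $V$ is spanned by the vectors $e_i,f_i,e_j''$. The vectors $e_i'+e_i$, $f_i'-f_i$, $f_j''$ span a Lagrangian complement. Graphs of symmetric matrices are dense among Lagrangian subspaces, so we can choose $S$ with $V\cap\{\beta=-S\alpha\}=\{0\}$.

Then $(\alpha,\beta)\mapsto\beta+S\alpha$ is an isomorphism from $V$ to $\R^{n-1}$. For large $t$ the same is true of $(\alpha,\beta)\mapsto\alpha+t(\beta+S\alpha)$. Take $q_1$ at such a distance $t$, and apply the inverse function theorem.
\end{proof}

Let $e(q)$ be the unit direction field of this foliation. Let $v_1$ be the original direction of $\ell$, which is orthogonal to $e(q_1)$. Place a small similar copy of $\M$ near the point $q_1+v_1$, in such a way that the ray through $q_1$ with direction $v_1$ belongs to the corresponding copy of $\Sigma$, and $q_1$ lies in the corresponding half-space $\{z>1\}$. We use the coordinates $(z,Y)$ attached to this copy.

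For $(q,v)$ close to $(q_1,v_1)$, let $(0,Y_0(q,v))$ be the point where the line through $q$ with unit direction $v$ meets $\{z=0\}$. This line belongs to $\Sigma$ if and only if $|Y_0(q,v)|^2=2$. We therefore look for a second mirror through $q_1$ whose unit normal $\nu$ is parallel to $e(q_1)-v_1$ at $q_1$, and satisfies
\begin{equation}\label{eq_pde}
\left|Y_0\big(q,\ e(q)-2(e(q)\cdot\nu)\nu\big)\right|^2=2.
\end{equation}

The map $\nu\mapsto v=e-2(e\cdot\nu)\nu$ is a local diffeomorphism of the sphere, with inverse $\nu=\pm(e-v)/|e-v|$. The map $v\mapsto Y_0(q_1,v)$ is also a local diffeomorphism, because $q_1\notin\{z=0\}$. So the left-hand side of \eqref{eq_pde} has nonzero derivative in $\nu$. Write the mirror as the graph of a function $h(w)$ over its prescribed tangent plane at $q_1$. Then \eqref{eq_pde} becomes a smooth scalar equation $\Psi(w,h,Dh)=0$, where $\Psi(0,0,0)=0$ and the derivative of $\Psi$ with respect to $Dh$ does not vanish at the origin. After a rotation of the coordinates $w$, the Cauchy problem with $h=0$ on $\{w_1=0\}$ is noncharacteristic. By the method of characteristics \cite[Section 3.2]{evans}, it has a local $C^\infty$ solution with $Dh(0)=0$. A small disc in its graph is the second mirror.

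Up to the trap, the path of $\ell$ consists of a half-line and two segments, and it has no self-intersections. If the three mirrors are small enough, then they have disjoint convex hulls, and this path meets the first two mirrors only at the intended points. The same holds for all nearby rays of $\mathcal F$. By \eqref{eq_pde} these rays leave the second mirror along lines of $\Sigma$, and by Lemma \ref{l_trumpet} they are trapped. This proves Theorem \ref{t_family}.

\begin{remark}
The number $n-1$ cannot be increased if the rays are to be steered into a copy of $\Sigma$, however many mirrors are used. Let $n\le k\le2n-3$, and write $k$-dimensional germs at $\ell$ as graphs of maps $\R^k\to\R^{2n-2-k}$ in a chart. If $M$ reflections take such a germ into $\Sigma$, then it lies in the preimage of $\Sigma$. This preimage is a hypersurface, so it determines one component of the map in terms of the others. Its $r$-jet depends smoothly on the position of the trap and on the positions and $(r+1)$-jets of the mirrors, that is, on $O(Mr^{n-1})$ parameters. The $r$-jet of one component, however, has $\binom{r+k}{k}-1$ coefficients. So for each $M$ and large $r$, the $r$-jets of such germs lie in a countable union of compact null sets. By the theorems of Baire and Borel, there is a smooth germ that avoids these sets for every $M$.
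\end{remark}

\appendix

\section{Properties of Hausdorff Dimension}

Hausdorff dimension is invariant under $C^1$ diffeomorphisms, and the dimension of a countable union is the supremum of the dimensions. We also use the following facts.

\begin{enumerate}[(D1)]
\item If $f$ is H\"older continuous with exponent $s$ on a set $E$, then $\dim E\ge s\dim f(E)$. See \cite[Chapter 2]{falconer}.
\item For $E\subset\R$ we have $\dim(\R\times E)\le1+\dim E$. Conversely, suppose that the slices of a set $E\subset\R^D\times\R$ over all points of a nonempty open subset of $\R^D$ have dimension at least $s>0$. Then $\dim E\ge D+s$. See \cite[Chapter 7]{falconer} and \cite[2.10.25]{federer}.
\item If a nonempty compact subset of $\R$ is the disjoint union of $M$ similar copies of itself with ratio $\kappa<1$, then its dimension is $\log M/\log(1/\kappa)$. See \cite[Chapter 9]{falconer}.
\item The critical values of a $C^r$ function on an open subset of $\R^2$ form a set of dimension at most $2/r$. See \cite[3.4.3]{federer}.
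\end{enumerate}

\end{document}
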